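\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,cite,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{exm}{Example}
\newcommand{\prob}[3]{\par\vskip 5pt\noindent{\bf #1}\\[2pt]
\begin{tabular}{@{}p{58pt}p{9.4cm}}INSTANCE:&#2\\ QUERY:&#3\end{tabular}\par\vskip 6pt}
\begin{document}
\begin{center}
{\Large\bf On the Limits of Tractability of Isoperimetric Problems:\\[3pt] Trees and Minor-Closed Classes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the minor-closed classes of graphs on which the Cheeger constant of a weighted graph, and more generally its $k$th max isoperimetric number for fixed $k\geq2$, can be computed in polynomial time. There are exactly two obstructions: the graphs $K_{2,t}$, and the graphs $X_t$ obtained from a path by doubling every vertex. If a class excludes one graph of each family, then its members have polynomially many bonds and the problem is in $P$. Otherwise, the problem is $NP$-complete. Neither planarity nor tree-width is the dividing line.

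We also solve two problems of Daneshgar and Javadi on the mean normalized cut of a tree. It can be computed in time $n^{O(k)}$ for arbitrary weights, and it is $NP$-complete for unweighted trees when $k$ is a part of the input. Since the mean isoperimetric number of an unweighted tree is computable in polynomial time, this separates partitions from subpartitions for the mean objective. Finally, the running time for the max normalized cut of a weighted tree is reduced from $n^{O(k^2)}$ to $n^{O(k)}$, and both exponents are shown to have optimal order under the Exponential Time Hypothesis.
\begin{itemize}
\item[]{\footnotesize{\bf Key words:} isoperimetric number, Cheeger constant, normalized cut, graph minors, bonds, weighted trees, computational complexity.}
\item[]{\footnotesize{\bf Subject classification:} 05C85, 05C83, 68Q25.}
\end{itemize}
\end{abstract}

\section{Introduction}
The Cheeger constant measures the worst bottleneck of a graph. Its higher analogues ask for $k$ weakly attached sets at once. They are the combinatorial counterparts of the higher Laplacian eigenvalues \cite{LOT} and are standard objectives in clustering and image segmentation \cite{SM}. On general graphs, the Cheeger constant can be approximated within a factor $O(\sqrt{\log n})$ \cite{ARV}, and a recent preprint \cite{OAI} shows that every constant factor is $NP$-hard. Exact computation, which is the subject of this article, therefore requires structure. Mohar \cite{MOH} showed that trees have enough of it, and Daneshgar and Javadi \cite{DJ} studied the case of $k$ sets in weighted trees. We ask which of these problems are tractable on trees, and how far beyond trees tractability extends.

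A {\it weighted graph} $G=(V,E,\omega,c)$ is a simple graph with positive rational weights $\omega$ on its vertices and $c$ on its edges, written in binary. It is {\it unweighted} if all weights are $1$. For a nonempty $A\subseteq V$, let $\omega(A)$ be the weight of its vertices, let $c(A)$ be the weight of the edges leaving it, and call $\rho(A):=c(A)/\omega(A)$ its {\it ratio}. A {\it $k$-subpartition} is a family of $k$ disjoint nonempty subsets of $V$, called {\it parts}. It is a {\it $k$-partition} if the parts cover $V$.

\begin{defin}
The $k$th max and mean {\it isoperimetric numbers} of $G$ are
\[\iota^M_k(G):=\min\ \max_{1\le i\le k}\rho(A_i),\qquad \iota^m_k(G):=\min\ \frac1k\sum_{i=1}^k\rho(A_i),\]
where $\{A_i\}_1^k$ ranges over all $k$-subpartitions. The same minima over $k$-partitions are the max and mean {\it minimum normalized cuts}, $\tilde\iota^M_k(G)$ and $\tilde\iota^m_k(G)$.
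\end{defin}
In particular, $\iota_2^M=\tilde\iota_2^M=\min_S c(S)/\min\{\omega(S),\omega(S^c)\}$ is the Cheeger constant. Following \cite{DJ}, the decision problems for $\iota$ and $\tilde\iota$ are denoted by IPP and NCP, with a superscript $M$ or $m$, and with a subscript $k$ when $k$ is fixed. Running times omit a factor polynomial in the length of the weights. The following is known.

\begin{alphthm}\label{KNOWN}\ \\
{\rm (i) \cite{DJ,DJS}} For weighted trees, $\iota^M_k$ is computable in polynomial time, with $k$ in the input, while {\rm IPP}$^m$ and {\rm NCP}$^m$ are $NP$-complete. The problem {\rm NCP}$^M$ is $NP$-complete even for unweighted trees.\\
{\rm (ii) \cite{DJ}} For weighted trees, $\iota^m_k$ is computable in time $n^{O(k)}$ and $\tilde\iota^M_k$ in time $n^{O(k^2)}$. For every fixed $k\geq2$, all four problems are $NP$-complete for weighted graphs of tree-width $2$.\\
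{\rm (iii) \cite{ADF}} The problem {\rm IPP}$^m$ is in $P$ for trees with polynomially bounded integer vertex weights.
\end{alphthm}
The mean normalized cut, which is the objective of Shi and Malik \cite{SM}, is the least understood of the four. Its complexity on weighted trees for fixed $k$, and on unweighted trees, were both posed as open problems in \cite{DJ}. The difficulty is that the parts of an optimal partition may be disconnected, so the dynamic programs for connected parts \cite{ADF,JA} do not apply.

In Section~\ref{SECINEQ} we prove an exchange inequality that restricts the disconnected parts of an optimal partition in any graph. Section~\ref{SECHARD} shows that such parts can nevertheless encode an exact cover, so that NCP$^m$ is $NP$-complete for unweighted trees (Theorem~\ref{THMHARD}). In Section~\ref{SECFIX} we compute both normalized cuts of a weighted tree in time $n^{O(k)}$ and give matching lower bounds (Theorems~\ref{THMXP} and \ref{THMETH}). The resulting picture for trees is as follows. A star marks an entry that is new or completed here, and the lower bounds in the last column assume the Exponential Time Hypothesis.
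\begin{center}
\begin{tabular}{l|ccc}
&unweighted&weighted&weighted, $k$ fixed\\\hline
IPP$^M$&$P$&$P$&$n^{O(1)}$\\
IPP$^m$&$P$&$NP$-complete&$n^{\Theta(k)}\ {}^*$\\
NCP$^M$&$NP$-complete&$NP$-complete&$n^{\Theta(k)}\ {}^*$\\
NCP$^m$&$NP$-complete$^*$&$NP$-complete&$n^{\Theta(k)}\ {}^*$
\end{tabular}
\end{center}

Section~\ref{SECMINOR} contains our main result (Theorem~\ref{THMDICH}), a dichotomy for IPP$^M_k$ over all minor-closed classes. It identifies the property that makes trees easy: they have few {\it bonds}, that is, partitions into two connected sets. The theorem is new already for the Cheeger constant.

\section{An Exchange Inequality}\label{SECINEQ}
For a partition $\pi=\{A_i\}_1^k$, let $\Sigma(\pi):=\sum_i\rho(A_i)$. A {\it piece} of a part $A$ is the vertex set of a component of $G[A]$. Thus $\rho(A)$ is the $\omega$-weighted mean of the ratios of its pieces. A piece $X$ of $A$ is {\it good} if $\rho(X)<\rho(A)$, and is {\it pendant} if all edges leaving it end in a single part.

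\begin{thm}\label{THMSTR}
Let $G$ be a connected weighted graph, $k\geq2$, and let $\{A_i\}_1^k$ attain $\tilde\iota^m_k(G)$, where $\rho(A_1)\geq\dots\geq\rho(A_k)$. Then each of $A_2,\dots,A_k$ has at most one good piece, and $A_1$ has at most $3k$ good pendant pieces.
\end{thm}
The proof compares the cost of turning a piece into a part with the saving obtained by merging two parts. For disjoint sets $Y,B$, this saving is
\[g(Y,B):=\rho(Y)+\rho(B)-\rho(Y\cup B).\]

\begin{lem}\label{LEMG}
Let $y=\omega(Y)$ and $b=\omega(B)$. Then
\begin{equation}\label{EQG}
g(Y,B)\ \geq\ \frac{\rho(Y)b+\rho(B)y}{y+b}\ \geq\ \min\{\rho(Y),\rho(B)\}.
\end{equation}
If $k\geq2$ and $c(B)\geq c(Y)/k$, then also $g(Y,B)\geq\rho(Y)/k$.
\end{lem}
\begin{proof}
Inequality (\ref{EQG}) follows from $c(Y\cup B)\leq c(Y)+c(B)$. For the second claim put $s=b/y$. Then $\rho(B)\geq\rho(Y)/(ks)$, and the middle term of (\ref{EQG}) is at least
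$\frac{\rho(Y)}{k}\cdot\frac{ks+1/s}{1+s}\geq\frac{\rho(Y)}k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THMSTR}]
Let $X$ be a good piece of a part $A$. Put $Y=A\setminus X$, $x=\omega(X)$, $y=\omega(Y)$ and $\delta=\rho(A)-\rho(X)>0$, so that $\rho(Y)=\rho(A)+\delta x/y$. For any other part $B$, replacing $A,B$ by $X,Y\cup B$ cannot decrease $\Sigma$. Hence
\begin{equation}\label{EQEX}
g(Y,B)\ \leq\ \rho(X)+\delta x/y.
\end{equation}
If $A\neq A_1$, take $B=A_1$. By (\ref{EQG}), the left side of (\ref{EQEX}) is at least $\rho(A)=\rho(X)+\delta$, so $x\geq y$. Two good pieces would therefore cover $A$, which is impossible because both have ratio less than $\rho(A)$. This proves the first assertion. From now on $A=A_1$.

First, we claim that
\begin{equation}\label{EQHEAVY}
\rho(X)\leq\rho(A_2)/2\quad\Longrightarrow\quad x\geq\omega(A_1)/(2k+1).
\end{equation}
Let $g$ be the maximum of $g(Y,B)$ over the parts $B\neq A_1$. By (\ref{EQG}), $g\geq\rho(A_2)\geq2\rho(X)$. Since $c(Y)\leq\sum_{i\geq2}c(A_i)$, Lemma~\ref{LEMG} also gives $g\geq\rho(Y)/k\geq\delta/k$. Now (\ref{EQEX}) yields $\delta x/y\geq g/2\geq\delta/(2k)$, as claimed.

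Second, suppose that all edges leaving $X$ end in the part $B$, of weight $b$. We claim that $x>b$. Moving $X$ to $B$ cannot decrease $\Sigma$, which gives
\[\frac{\delta}{y}\ \geq\ \frac{\rho(B)+\rho(X)}{b+x}.\]
On the other hand, (\ref{EQG}) and (\ref{EQEX}) give $\delta(b-x)\leq(\rho(X)-\rho(B))y$. If $x\leq b$, these two inequalities imply
\[(\rho(B)+\rho(X))(b-x)\leq(\rho(X)-\rho(B))(b+x),\]
that is, $c(B)\leq c(X)$. Then no edge leaves $B\cup X$, contradicting the connectivity of $G$.

For each of the $k-1$ choices of $B$, at most one such piece has $c(X)>c(B)/2$. Every other one satisfies $\rho(X)<\rho(B)/2\leq\rho(A_2)/2$, and by (\ref{EQHEAVY}) there are at most $2k+1$ of these in all.
\end{proof}

\section{Hardness on Unweighted Trees}\label{SECHARD}
The hardness proof for NCP$^m$ in \cite{DJ} uses exponentially large weights and connected parts. In view of Theorem~\ref{KNOWN}(iii), a proof for unweighted trees must exploit the difference between partitions and subpartitions. In the reduction below, certain vertices of large degree are too expensive to join a neighboring part and are absorbed by distant parts. Pieces absorbed by the same part interact in the second order, and this interaction is not constrained by the tree.

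\begin{thm}\label{THMHARD}
The problem {\rm NCP}$^m$ is $NP$-complete for unweighted trees, even for those of diameter at most $10$.
\end{thm}
\begin{proof}
Membership in $NP$ is clear. We reduce from the following $NP$-complete problem \cite{GON}.
\prob{RESTRICTED EXACT COVER}{A set $U$ of $m$ elements and triples $S_1,\dots,S_m\subseteq U$ such that every element lies in exactly three triples.}{Do some of the triples form a partition of $U$?}
\noindent Assign each element to a triple containing it, and let $n_s$ be the number of elements assigned to $S_s$. The number $3m-\sum_s n_s^2=\sum_s n_s(3-n_s)$ is zero for some assignment if the answer is yes, and is at least $2$ for every assignment otherwise. We may assume that $m$ exceeds a large absolute constant. Set
\[D=10m,\quad \eta=m^{-3},\quad\theta=m^{-4},\quad M=m^{15},\quad w_s=1+s\theta\quad(1\leq s\leq m).\]

\noindent{\bf Step 1.} A tree with unit edge weights.\\
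Each vertex is either a {\it terminal} or {\it light}. Start with a terminal $z$ adjacent to terminals $a_1,\dots,a_m$. For an element $e$ lying in $S_i,S_j,S_l$, where $i<j<l$, add a {\it gadget} with three light vertices of weights
\[\omega(h_e)=w_i,\qquad\omega(u_e)=w_j-w_i,\qquad\omega(v_e)=w_l-w_j.\]
The gadget consists of the edge $h_ez$, paths $h_eu_ep_e$ and $h_ev_eq_e$ to two new terminals $p_e,q_e$, and edges from $h_e$ to $D-3$ further new terminals. Thus it is a union of $D$ edge-disjoint paths from $h_e$ to distinct terminals.

A terminal $t$ has weight $M/\lambda_t$, where $\lambda_{a_s}=1+\eta w_s^2/D$ and $\lambda_t=2$ for all other terminals. Define
\[\mu^*_{a_s}=2\eta w_s,\qquad\mu^*_{p_e}=\eta(w_i+w_j),\qquad\mu^*_{q_e}=\eta(w_j+w_l).\]
To each of these terminals $t$, attach new terminals as leaves until $t$ has $\lfloor M\mu^*_t/\lambda_t^2\rfloor$ terminal neighbors. For every terminal $t$, let $d_t$ be its number of terminal neighbors and let $\mu_t=\lambda_t^2d_t/M$. Put $\mu_t^*=\mu_t$ where $\mu_t^*$ has not been defined. Then
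\begin{equation}\label{EQMU}
0\leq\mu_t^*-\mu_t\leq4/M,\qquad\mu_t^*\leq3\eta.
\end{equation}
Let $k$ be the number of terminals. A {\it labeling} $\sigma$ of the light vertices by terminals defines a $k$-partition with one terminal in each part. Every other $k$-partition has a part with no terminal, hence of weight at most $2m$, and so has $\Sigma\geq1/(2m)$.

\medskip\noindent{\bf Step 2.} The cost of a labeling.\\
Let $y_t$ be the weight of the light vertices in the part $A_t$ of $t$. Let $C_t$ be the number of gadget edges leaving $A_t$, and put $E_t=\lambda_tC_t-\mu_ty_t$. Then
\[M\rho(A_t)=\frac{\lambda_t(d_t+C_t)}{1+\lambda_ty_t/M}=\lambda_td_t+\frac{E_t}{1+\lambda_ty_t/M}.\]
Since $\sum_t|E_t|=O(m^2)$ and $y_t\leq2m$, we obtain
\begin{equation}\label{EQEXP}
M\Sigma=\sum_t\lambda_td_t+\sum_tE_t-\frac QM+O\Big(\frac{m^4}{M^2}\Big),\qquad Q:=\sum_t\lambda_ty_tE_t=O(m^3).
\end{equation}
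For the gadget of $e$, define
\[F_e:=\sum_{xx':\ \sigma(x)\neq\sigma(x')}\big(\lambda_{\sigma(x)}+\lambda_{\sigma(x')}\big)-\sum_{x\in\{h_e,u_e,v_e\}}\mu^*_{\sigma(x)}\omega(x),\]
where $xx'$ ranges over its edges and each terminal is its own label. By (\ref{EQMU}),
\begin{equation}\label{EQROUND}
0\leq\sum_tE_t-\sum_eF_e\leq8m/M.
\end{equation}
Call the gadget {\it regular} if, for some $s$, we have $\sigma(h_e)=a_s$, $\sigma(u_e)\in\{a_s,p_e\}$ and $\sigma(v_e)\in\{a_s,q_e\}$. In this case let $J$ be the set of its vertices labeled $a_s$. Call the gadget {\it proper} if, moreover, $(J,s)$ is one of
\[(\{h_e\},i),\qquad(\{h_e,u_e\},j),\qquad(\{h_e,u_e,v_e\},l).\]
We claim that $F_e=3D-\eta w_l^2$ for a proper gadget, and that $F_e$ is larger by at least $\eta\theta^2$ otherwise.

If $\sigma(h_e)$ is not one of the $a_s$, then at least $D-1$ of the $D$ paths contribute at least $4$ each to the first sum in $F_e$. If $\sigma(h_e)=a_s$ but the gadget is not regular, then every path contributes at least $3$, and one contributes at least $5$. In both cases $F_e\geq3D+1-6\eta$. For a regular gadget, direct substitution gives
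\[F_e=3D+\eta(w_s-\omega(J))^2-\eta\Big[\omega(J)^2+(w_j^2-w_i^2){\bf 1}_{u_e\notin J}+(w_l^2-w_j^2){\bf 1}_{v_e\notin J}\Big].\]
The bracket equals $w_l^2$ for the three sets $J$ listed above, and equals $w_l^2-2(w_j-w_i)(w_l-w_j)$ for $J=\{h_e,v_e\}$. The claim follows.

Now define
\[K:=\sum_t\lambda_td_t+\sum_e(3D-\eta w_{l(e)}^2),\qquad\Delta:=M(M\Sigma-K)+3mD,\]
where $l(e)$ is the largest index of a triple containing $e$. If some gadget is not proper, then (\ref{EQEXP}) and (\ref{EQROUND}) give $\Delta\geq M\eta\theta^2-O(m^3)\geq19m$. Labelings in which all gadgets are proper correspond to assignments of elements to triples. For such a labeling, $C_{a_s}=Dn_s$ and $y_{a_s}=n_sw_s$, so $a_s$ contributes $Dn_s^2(1+O(m^{-3}))$ to $Q$. Each $p_e$ and $q_e$ contributes $O(m^{-3})$, and the other terminals contribute nothing. Consequently,
\[\Delta=D\Big(3m-\sum_sn_s^2\Big)+\xi,\qquad-1\leq\xi\leq8m+1.\]
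As $K/M=O(m^{-2})$, these labelings have $\Sigma<1/(2m)$, so the optimal partition is a labeling. Therefore the optimum has $\Delta\leq9m$ if an exact cover exists, and $\Delta\geq19m$ otherwise. The gap in $\Sigma$ is $10m/M^2=10m^{-29}$.

\medskip\noindent{\bf Step 3.} Removing the vertex weights.\\
Let $\chi=m^{40}$ and replace each $\omega(v)$ by $\omega'(v)=\lceil\chi\omega(v)\rceil$. Since $\omega(v)\geq\theta$, the new optimum of $\Sigma$, multiplied by $\chi$, differs from the old one by less than $m^{-36}$. So the gap survives. Next, as in \cite{DJ}, attach $\omega'(v)-1$ leaves to each $v$ and give all vertices weight $1$. Partitions that keep every new leaf with its neighbor have the same cost as before. In particular, an optimal partition has $\Sigma<1$. If it put a new leaf in a part $B$ not containing its neighbor, then $c(B)<|B|$, so $|B|\geq2$, and moving the leaf to the part of its neighbor would decrease both ratios. Hence the optimum is unchanged. The resulting tree has polynomial size, and every vertex is within distance $5$ of $z$.
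\end{proof}

\section{Trees with a Fixed Number of Parts}\label{SECFIX}
\begin{thm}\label{THMXP}
For a weighted tree $T$ on $n$ vertices and $2\leq k\leq n$, both $\tilde\iota^m_k(T)$ and $\tilde\iota^M_k(T)$, together with minimizing partitions, can be computed in time $n^{O(k)}$.
\end{thm}
Contracting the pieces of a partition of $T$ gives a tree, in which the {\it degree} of a piece is the number of edges leaving it. We use the following observation from \cite{DJ}. Suppose that a piece $X$ of a part $A\neq X$ has degree at most $2$, and let $B$ be the part reached by a heaviest edge leaving $X$. Then $c(B\cup X)\leq c(B)$, so that
\begin{equation}\label{EQMOVE}
\rho(B\cup X)<\rho(B).
\end{equation}

\begin{lem}\label{LEMMEAN}
Every partition attaining $\tilde\iota^m_k(T)$ cuts fewer than $16k$ edges.
\end{lem}
\begin{proof}
A piece of degree at most $2$ is either a whole part or good, since otherwise moving it as in (\ref{EQMOVE}) would decrease $\Sigma$. Order the parts as in Theorem~\ref{THMSTR}. By that theorem, at most $k-1$ pieces of degree at most $2$ lie outside $A_1$, and at most $3k$ pieces of degree $1$ lie in $A_1$. A tree has fewer vertices of degree at least $3$ than leaves. Hence there are fewer than $8k$ pieces apart from the pieces of degree $2$ in $A_1$. The latter are pairwise nonadjacent. So the contracted tree arises from a tree on fewer than $8k$ vertices by subdividing each edge at most once.
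\end{proof}

\begin{lem}\label{LEMMAX}
Some partition attaining $r:=\tilde\iota^M_k(T)$ cuts fewer than $4k$ edges.
\end{lem}
\begin{proof}
Take an optimal partition with the fewest pieces. Every piece of degree at most $2$ has ratio at most $r$, since otherwise moving it as in (\ref{EQMOVE}) would give an optimal partition with fewer pieces. If there are fewer than $2k-2$ such pieces, then there are fewer than $4k$ pieces in all. Otherwise, let $X_1,\dots,X_{k-1}$ be the lightest of them, and let $R$ be the complement of their union. Then
\[c(R)\leq\sum_ic(X_i)\leq r\sum_i\omega(X_i)\leq r\,\omega(R).\]
Thus $\{X_1,\dots,X_{k-1},R\}$ is optimal, and it cuts at most $2k-2$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THMXP}]
For every set of fewer than $16k$ edges, delete it and try all distributions of the components among $k$ nonempty parts. This produces $n^{O(k)}$ partitions, which include optimal ones by Lemmas~\ref{LEMMEAN} and \ref{LEMMAX}.
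\end{proof}

The next result shows that the exponent must grow linearly. The Exponential Time Hypothesis \cite{IPZ} implies that SUBSET SUM with $N$ items cannot be solved in time $2^{o(N)}$ times a polynomial in the length of the input \cite{JLL}.

\begin{thm}\label{THMETH}
Under the Exponential Time Hypothesis, none of {\rm IPP}$^m$, {\rm NCP}$^m$ and {\rm NCP}$^M$ can be solved on weighted trees in time $f(k)n^{o(k)}$, for any function $f$.
\end{thm}
\begin{proof}
Consider a SUBSET SUM instance with $N$ items, total sum $L$ and target $1\leq\tau\leq L$. Split the items into $d$ nearly equal groups, and let $S_j$ be the set of subset sums of the $j$th group. The question is whether $s:=s_1+\dots+s_d=\tau$ for some $s_j\in S_j$. We construct trees with $k=O(d)$ and $n=O(d\,2^{N/d})$, which suffices since $d$ can be an arbitrarily large constant. Both trees contain a vertex $z$ and $d$ paths starting at $z$, called {\it legs}. The edges of the $j$th leg are indexed by the elements of $S_j$ in increasing order. Its interior vertices are weighted so that those preceding the edge $s_j$ have total weight $s_j$.

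\medskip\noindent{\bf The mean problems.} Let $W=10dL$ and $U=10WL^2$, and define $\beta,\kappa$ by
\[\kappa=(1+\beta U)/U^2,\qquad d-\beta W=\kappa(W+\tau)^2.\]
Then $0<\beta<d/W$. Give $z$ weight $W$, give the last vertex $q_j$ of the $j$th leg weight $U-\max S_j$, and give the edge $s_j$ weight $1+\beta s_j$. Let $k=d+1$. Cutting the edges $s_1,\dots,s_d$ gives a partition with $\Sigma<1/L$, and precisely
\begin{align*}
\Sigma&=\frac{d+\beta s}{W+s}+\sum_j\frac{1+\beta s_j}{U-s_j}\\
&=\beta+\frac dU+\kappa(W+2\tau)+\kappa\Big[\frac{(s-\tau)^2}{W+s}+\sum_j\frac{s_j^2}{U-s_j}\Big].
\end{align*}
The bracket is less than $1/(4W)$ if $s=\tau$, and at least $1/(2W)$ otherwise.

It remains to see that one of these partitions is optimal among all subpartitions. A set avoiding $z,q_1,\dots,q_d$ has ratio at least $1/L$. Hence each part of an optimal subpartition contains exactly one of these vertices, and deleting its other pieces does not increase its ratio. Now extend the part of $q_j$ along its leg until it meets the part of $z$. This does not increase its ratio either, and gives a partition of the required form.

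\medskip\noindent{\bf The max problem.} Let all edges have weight $1$, and put $M=2d(L+1)$. The last vertex $h_j$ of the $j$th leg has weight $L+1-\max S_j$ and two new neighbors $p_j,q_j$ of weight $M$. Add a neighbor $a$ of $z$, and set
\[\omega(z)=(d+1)M-\tau,\qquad\omega(a)=(3d+1)M-d(L+1)+\tau.\]
Call $z,a,p_j,q_j$ terminals, and let $k=2d+2$. The other vertices have total weight $M/2$. So, in a partition with all ratios at most $1/M$, each part has exactly one terminal. Only one edge can leave the part of $p_j$ or $q_j$, so these parts are singletons. At most $d+1$ edges can leave the part of $z$. So this part consists of $z$ and an initial segment of each leg, ending at an edge $s_j$. The remaining vertices lie in the part of $a$. The last two parts have ratios
\[\frac{d+1}{(d+1)M+s-\tau}\qquad\text{and}\qquad\frac{3d+1}{(3d+1)M+\tau-s}.\]
Both are at most $1/M$ if and only if $s=\tau$.
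\end{proof}

\section{From Trees to Minor-Closed Classes}\label{SECMINOR}
\begin{defin}
The graph $X_t$ has {\it columns} $\{a_i,b_i\}$, $0\leq i\leq t$, and its edges are all pairs of vertices from consecutive columns. A {\it bond} of a connected graph is a partition $(S,T)$ of its vertex set into two nonempty sets that induce connected subgraphs.
\end{defin}

\begin{thm}\label{THMDICH}
Let $\mathcal C$ be a minor-closed class of graphs and let $k\geq2$ be fixed.\\
{\rm (i)} If, for some $t$, the class $\mathcal C$ contains neither $K_{2,t}$ nor $X_t$, then $\iota^M_k$ and $\iota^m_k$ can be computed in polynomial time for weighted graphs in $\mathcal C$.\\
{\rm (ii)} Otherwise, {\rm IPP}$^M_k$ and {\rm NCP}$^M_k$ are $NP$-complete for weighted graphs in $\mathcal C$.\\
Moreover, case {\rm (i)} occurs if and only if the connected graphs in $\mathcal C$ have polynomially many bonds.
\end{thm}

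\begin{exm}
Neither family can be omitted. The graph $K_{2,n}$ has no path on six vertices, and hence no $X_5$ minor. Conversely, $X_n$ has no $K_{2,5}$ minor. Indeed, the two branch sets on the small side occupy intervals of columns. If these overlap, each other branch set avoids the overlap and meets one of the two columns next to it. If not, each other branch set meets the last column of the left interval or the following column. Either way there are at most four of them.
\end{exm}

The main work is to count bonds. The ladders in the proof resemble the fans and strips in Ding's description of $K_{2,t}$-minor-free graphs \cite{DING}, which we do not use. Step~1 is in the spirit of \cite{KW}, and Step~2 is akin to the characterization of permutation classes of polynomial growth \cite{KK}.

\begin{lem}\label{LEMBOND}
For every $t\geq3$ there is an $N$ such that every connected $n$-vertex graph $G$ with no $K_{2,t}$ minor and no $X_t$ minor has at most $(n+1)^N$ bonds.
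\end{lem}
\begin{proof}
Fix a bond $(S,T)$ and call the edges between $S$ and $T$ {\it cut edges}. We show that the bond is determined by a list of boundedly many vertices. Throughout, ``bounded'' means bounded in terms of $t$.

\medskip\noindent{\bf Step 1.} The ends of the cut edges lie on few paths.\\
Let $Z$ be the set of ends of cut edges. Let $H_S$ be the graph on $Z\cap S$ in which two vertices are adjacent if $G[S]$ contains a path between them with no interior vertex in $Z$. Define $H_T$ similarly. Both graphs are connected, and the neighborhood of a component of $G-Z$ is a clique in one of them.

The graph $H_S$ has no subtree with $t$ or more leaves. Otherwise, the inner vertices of the subtree and the interiors of the paths representing its edges would form a connected subset of $S$ adjacent to every leaf. With $T$, this would give a $K_{2,t}$ minor. So $H_S$ has maximum degree less than $t$ and fewer than $t$ vertices of degree $1$. It also has fewer than $t^3$ vertices of degree at least $3$. Otherwise, $t$ of them would be at pairwise distance at least $3$, and their stars would extend to a spanning tree with more than $t$ leaves. The same holds for $H_T$.

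Call a vertex of $H_S$ or $H_T$ {\it ordinary} if it has degree $2$ and lies in no triangle there. If one of the two graphs is a cycle, declare one of its vertices not ordinary. The number of vertices that are not ordinary is bounded. A {\it thread} is either one such vertex, or a component of the subgraph of $H_S$ or $H_T$ induced by the ordinary vertices. Thus $Z$ is partitioned into boundedly many threads, each of which is a path.

If an edge $uv$ of a thread is represented by a path through a component of $G-Z$, then that component has no neighbors besides $u$ and $v$. Hence the paths representing the edges of threads are internally disjoint. Therefore the graph formed by the threads and the cut edges is a minor of $G$.

\medskip\noindent{\bf Step 2.} The cut edges are covered by few ladders.\\
Fix threads $P\subseteq S$ and $Q\subseteq T$. For cut edges $e=xy$ and $e'=x'y'$ from $P$ to $Q$, let $I$ be the subpath of $P$ directed from $x$ to $x'$, and $J$ the subpath of $Q$ directed from $y$ to $y'$. Call $(e,e')$ a {\it ladder} if
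\begin{enumerate}
\item[(a)] every cut edge with an end in the interior of $I$ or $J$ joins $I$ to $J$, and
\item[(b)] no two cut edges between $I$ and $J$ {\it cross}, that is, have four distinct ends that appear in opposite orders on $I$ and $J$.
\end{enumerate}
Its {\it rungs} are the cut edges between $I$ and $J$. Note that $(e,e)$ is a ladder.

Let $\mathcal I$ be a maximal set of cut edges from $P$ to $Q$ in which no two distinct edges form a ladder. We claim that $|\mathcal I|$ is bounded. Suppose that it is large. By the Erd\H{o}s--Szekeres theorem, after orienting $P$ and $Q$ suitably, $\mathcal I$ contains a long sequence $e_1,e_1',e_2,e_2',\dots$ whose ends on each of the two threads are either all equal or strictly increasing. Let $I_i,J_i$ be the subpaths defined by $(e_i,e_i')$. Each pair violates (a) or (b).

Suppose that $t$ pairs of crossing edges lie in disjoint subpaths, in the same order along $P$ and $Q$. Then contracting $P$ and $Q$ between successive crossings, and shortening them to single edges within each crossing, gives an $X_t$ minor. So fewer than $t$ of the pairs violate (b), and many violate (a). By symmetry, and after passing to a subsequence, there are cut edges $f_i=u_iv_i$ with $u_i$ interior to $I_i$ and $v_i\notin J_i$, where all $v_i$ lie on one thread $Q'\subseteq T$. In particular, the paths $I_i$ are disjoint. If $Q'\neq Q$, then $Q$, $Q'$ and $t$ of the $I_i$ give a $K_{2,t}$ minor. Hence $Q'=Q$.

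Let $K_i$ be the shortest subpath of $Q$ containing $J_i$ and $v_i$. It has at least one edge, and both its ends have neighbors in $I_i$. If an edge of $Q$ lay in $t$ of the $K_i$, then the two paths obtained by deleting it from $Q$, together with the corresponding $I_i$, would give a $K_{2,t}$ minor. So every vertex lies in fewer than $2t$ of the intervals $K_i$. Therefore they split into at most $2t$ families of disjoint intervals, and one family has at least $t$ members. These appear along $Q$ in the order of their indices, and each $f_i$ crosses $e_i$ or $e_i'$. This gives an $X_t$ minor and proves the claim.

By maximality, every cut edge $f$ from $P$ to $Q$ forms a ladder $(e,f)$ with some $e=xy\in\mathcal I$. For fixed $e$, divide these edges $f=uv$ into nine classes, according as $u$ precedes, equals or follows $x$, and $v$ precedes, equals or follows $y$. In each nonempty class choose $f=uv$ maximizing $|I|+|J|$. Every $f'=u'v'$ in the class is a rung of $(e,f)$. For if, say, $u'$ were farther from $x$ than $u$, then $u$ would be an interior vertex of the ladder $(e,f')$. By (a), $f$ would be a rung of that ladder, contrary to the choice of $f$. Taking all pairs of threads, we obtain boundedly many ladders whose rungs include all cut edges.

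\medskip\noindent{\bf Step 3.} The ladders determine the bond.\\
Record each of these ladders by six symbols: the vertices $x,y,x',y'$, an interior vertex of $I$ and an interior vertex of $J$, with a blank when there is no such vertex. Let $Y=\{x,y,x',y'\}$, and let $C$ be the union of the components of $G-Y$ containing the recorded interior vertices. Let $R$ be $G[C\cup Y]$ without the edges inside $Y$. The graph $R$ depends only on the record.

Interior vertices of $I$ and $J$ are ordinary. By (a), the set $C$ therefore consists of these vertices and the components of $G-Z$ adjacent to them. The neighborhood of each such component lies in one edge of $I$ or $J$. This has two consequences.

First, if $I$ has an interior vertex, then $R$ contains a path from $x$ to $x'$ inside $S$. Likewise, if $J$ has an interior vertex, then $R$ contains a path from $y$ to $y'$ inside $T$.

Second, for every rung $uv$, each path in $R$ from $x$ to $x'$, or from $y$ to $y'$, meets $\{u,v\}$. Indeed, its successive vertices in $Z$ are joined by edges of $I$, edges of $J$, or rungs. By (b), none of these joins a vertex before $u$ on $I$ or before $v$ on $J$ to a vertex after $u$ on $I$ or after $v$ on $J$.

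Now let $(S',T')$ be a bond with the same list of records, and let $uv$ be a rung of one of the ladders of $(S,T)$. If $I$ has no interior vertex, then $u\in\{x,x'\}\subseteq S'$. Otherwise, the first consequence, applied to $(S',T')$, gives a path from $x$ to $x'$ in $R$ inside $S'$, and this path meets $\{u,v\}$. In either case $S'$ meets $\{u,v\}$. By the same argument, so does $T'$. Thus every cut edge of $(S,T)$ is a cut edge of $(S',T')$. By symmetry the two bonds have the same cut edges, and so they coincide. The number of possible lists is at most $(n+1)^N$ for a bounded $N$.
\end{proof}

Next we show that both obstructions are hard. The reduction for $K_{2,n}$ is that of \cite{DJ}, which builds on a result of Papadimitriou in \cite{SM}. We repeat it for completeness.

\begin{lem}\label{LEMHARD}
The problem {\rm IPP}$^M_2$ is $NP$-complete on weighted copies of $K_{2,n}$, and also on weighted copies of $X_n$.
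\end{lem}
\begin{proof}
We reduce from the following $NP$-complete problem \cite{GJ}.
\prob{PARTITION}{Positive integers $x_1,\dots,x_n$ with sum $2B$.}{Do some of them add up to $B$?}
\noindent In $K_{2,n}$, give all edges weight $1$, give the two vertices of one side weight $nB$, and give the others weights $x_1,\dots,x_n$. Let $S$ be the lighter side of a cut. If the cut does not separate the two heavy vertices, then one of its sides has ratio at least $1/B$, and hence so does $S$. If it separates them, then $c(S)=n$. So $\iota_2^M\leq n/(nB+B)$ if and only if the answer is yes.

For $X_n$, put $w_i=8^{n-i}$ for $1\leq i\leq n$, and put
\[w_0=3\sum_{i=1}^nw_i,\qquad H=\sum_{i=0}^nw_i=4\sum_{i=1}^nw_i.\]
Give the four edges between columns $i-1$ and $i$ weight $2w_i$. For the moment, give both vertices of column $i$ weight $w_i$. A {\it transversal}, that is, a set with exactly one vertex in each column, has $c(S)=\omega(S)=\omega(S^c)=H$. We claim that every other nonempty proper subset satisfies
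\begin{equation}\label{EQX}
c(S)\geq\min\{\omega(S),\omega(S^c)\}+1.
\end{equation}
Write $\tau_j=\sum_{i>j}w_i$, so that $\tau_j<w_j/7$ for $j\geq1$. Let $j$ be the first column not split by $S$. After complementing, assume that $S$ avoids it. If $j\geq1$, then
\[c(S)\geq\sum_{i=1}^j4w_i=H-4\tau_j>H-w_j+\tau_j\geq\omega(S).\]
If $j=0$ and $l$ is the first column that meets $S$, then $c(S)\geq4w_l>2w_l+2\tau_l\geq\omega(S)$. Since all weights are integers, (\ref{EQX}) follows.

Finally, add $x_i/(4B)$ to the weight of $a_i$, for $1\leq i\leq n$. The total added weight is $1/2$. By (\ref{EQX}), every cut other than a transversal still has a side of ratio greater than $1$. Hence $\iota^M_2\leq H/(H+\frac14)$ if and only if some transversal contains exactly half of the added weight, that is, if and only if the answer is yes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THMDICH}]
For (i), we may assume $t\geq3$. Take a subpartition attaining $\iota^M_k(G)$ or $\iota^m_k(G)$. Replacing each part by a piece of least ratio, we may assume that all parts are connected. Let $A$ be a part, and let $G_0$ be the component of $G$ containing it. If a component of $G_0-A$ contains no part, add it to $A$. This keeps $A$ connected and decreases its ratio. After all such steps, $G_0-A$ has at most $k-1$ components, and each of them is a side of a bond of $G_0$. So every part arises from a component of $G$ by deleting at most $k-1$ sides of bonds.

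The bonds of a connected graph can be listed in time polynomial in their number and the size of the graph \cite{TSOA}. By Lemma~\ref{LEMBOND}, we obtain a list of polynomially many candidate parts in polynomial time. It remains to try all $k$-tuples of disjoint nonempty candidates.

In case (ii), the class contains every $K_{2,n}$ or every $X_n$. Being minor-closed, it also contains each of these graphs $G$ with $k-2$ isolated vertices added. In any $k$-subpartition of the enlarged graph, at least two parts lie inside $G$. Hence both $\iota_k^M$ and $\tilde\iota_k^M$ of the enlarged graph equal $\iota^M_2(G)$, and Lemma~\ref{LEMHARD} applies.

The last assertion follows from Lemma~\ref{LEMBOND}, since $K_{2,n}$ and $X_n$ each have at least $2^n$ bonds.
\end{proof}

\section{Concluding Remarks}
It was suggested in \cite{DJ} that passing from subpartitions to partitions makes an isoperimetric problem harder. Together with Theorem~\ref{KNOWN}, Theorem~\ref{THMHARD} shows that on unweighted trees this happens for both objectives. For a fixed number of parts, all four problems are tractable on trees, and Theorem~\ref{THMDICH} locates the minor-closed boundary for the max isoperimetric number. These results concern exact computation and do not narrow the approximability gap for general graphs. The following questions are not settled here.
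\begin{itemize}
\item Our reduction for $X_n$ uses the max objective in an essential way. Is IPP$^m_k$ polynomial on every class that excludes some $K_{2,t}$ as a minor? If so, the mean version would be easier than the max version on some classes.
\item Does Theorem~\ref{THMDICH}(i) extend to both normalized cuts for every fixed $k$?
\item The hardness in Theorem~\ref{THMDICH}(ii) relies on weights written in binary. In particular, it does not answer the question of \cite{DJ} on unweighted planar graphs.
\end{itemize}

\begin{thebibliography}{99}\small
\bibitem{ADF} M.~Alimi, A.~Daneshgar and M.-H.~Foroughmand-Araabi, {\it Mean isoperimetry with control on outliers: exact and approximation algorithms}, arXiv:1807.05125.
\bibitem{ARV} S.~Arora, S.~Rao and U.~Vazirani, {\it Expander flows, geometric embeddings and graph partitioning}, J. ACM 56 (2009), Art.~5.
\bibitem{DJ} A.~Daneshgar and R.~Javadi, {\it On complexity of isoperimetric problems on trees}, arXiv:1009.0706.
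\bibitem{DJS} A.~Daneshgar, R.~Javadi and B.~Shariat Razavi, {\it Clustering using isoperimetric number of trees}, arXiv:1203.4204.
\bibitem{DING} G.~Ding, {\it Graphs without large $K_{2,n}$-minors}, arXiv:1702.01355.
\bibitem{GJ} M.~R.~Garey and D.~S.~Johnson, {\it Computers and Intractability}, Freeman, 1979.
\bibitem{GON} T.~F.~Gonzalez, {\it Clustering to minimize the maximum intercluster distance}, Theoret. Comput. Sci. 38 (1985), 293--306.
\bibitem{IPZ} R.~Impagliazzo, R.~Paturi and F.~Zane, {\it Which problems have strongly exponential complexity?}, J. Comput. System Sci. 63 (2001), 512--530.
\bibitem{JLL} K.~Jansen, F.~Land and K.~Land, {\it Bounding the running time of algorithms for scheduling and packing problems}, SIAM J. Discrete Math. 30 (2016), 343--366.
\bibitem{JA} R.~Javadi and S.~Ashkboos, {\it Multi-way sparsest cut problem on trees with a control on the number of parts and outliers}, arXiv:1702.05570.
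\bibitem{KK} T.~Kaiser and M.~Klazar, {\it On growth rates of closed permutation classes}, Electron. J. Combin. 9(2) (2003), R10.
\bibitem{KW} D.~J.~Kleitman and D.~B.~West, {\it Spanning trees with many leaves}, SIAM J. Discrete Math. 4 (1991), 99--106.
\bibitem{LOT} J.~R.~Lee, S.~Oveis Gharan and L.~Trevisan, {\it Multiway spectral partitioning and higher-order Cheeger inequalities}, J. ACM 61 (2014), Art.~37.
\bibitem{MOH} B.~Mohar, {\it Isoperimetric numbers of graphs}, J. Combin. Theory Ser. B 47 (1989), 274--291.
\bibitem{OAI} OpenAI, {\it Constant-factor hardness of uniform sparsest cut}, preprint, September 2026, github.com/openai/math.
\bibitem{SM} J.~Shi and J.~Malik, {\it Normalized cuts and image segmentation}, IEEE Trans. Pattern Anal. Mach. Intell. 22 (2000), 888--905.
\bibitem{TSOA} S.~Tsukiyama, I.~Shirakawa, H.~Ozaki and H.~Ariyoshi, {\it An algorithm to enumerate all cutsets of a graph in linear time per cutset}, J. ACM 27 (1980), 619--632.
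\end{thebibliography}
\end{document}
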